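\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hor}{\mathrm{hor}}

\title{The Mazur--Ulam Theorem for Homogeneous Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every surjective isometry between Banach homogeneous groups is affine. The dimension, the step and the homogeneous distances are arbitrary, and no convexity or smoothness is assumed. The same holds for simply connected nilpotent Banach--Lie groups with Finsler distances. We also solve the Hyers--Ulam problem for finite-dimensional Carnot groups: on the abelianization, a surjective $\eps$-isometric map is within $2\eps$ of an affine isometry, and this constant is optimal.
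\end{abstract}

\maketitle

\section{Introduction}

The distance of a real normed space determines its affine structure. This is the theorem of S.\ Mazur and S.\ Ulam, and much of its value comes from the fact that it holds for every norm in every dimension. Homogeneous groups, such as the Heisenberg groups, are the noncommutative counterparts of normed spaces. They have an infinite-dimensional theory as well \cite{MR,LLM}, which includes the state spaces of Banach-valued rough paths. Our main result extends the Mazur--Ulam theorem to all Banach homogeneous groups. The definitions are given in Section \ref{s:prelim}.

\begin{thm}\label{t:main}
Let $G$ and $H$ be Banach homogeneous groups with arbitrary homogeneous distances. Then every surjective isometry $f:G\to H$ is a homogeneous isomorphism followed by a left translation.
\end{thm}

The method also works without dilations.

\begin{thm}\label{t:Finsler}
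Let $G$ and $H$ be simply connected nilpotent Banach--Lie groups with left-invariant Finsler distances. Then every surjective isometry $f:G\to H$ is an isomorphism followed by a left translation.
\end{thm}

In finite dimensions both statements are known. V.\ Kivioja and E.\ Le Donne \cite{KLD} proved that isometries between connected nilpotent metric Lie groups are affine, after earlier work on Riemannian distances \cite{Wo,Wi} and on Carnot groups \cite{Pa,Ham,Ki,LDO}. Their proof rests on local compactness, through the solution of Hilbert's fifth problem. Z.\ Balogh, K.\ F\"assler and H.\ Sobrino \cite{BFS} gave an elementary argument for Heisenberg groups. It applies even to embeddings, but requires all infinite geodesics in the target to be lines. For finite-dimensional Carnot groups of step two this property amounts to strict convexity \cite{BC,Hak}, and it fails already in the sub-Riemannian Engel group \cite{AS}. The classical reflection argument is not available either, since inversion is in general not an isometry.

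Our approach tolerates additive errors. We call a map $f$ \emph{$\eps$-isometric} if
\[
|d(f(p),f(q))-d(p,q)|\le\eps\quad\text{for all }p,q.
\]
D.\ Hyers and Ulam \cite{HU} asked whether such a map between Banach spaces, if surjective, must be close to an isometry. J.\ Gevirtz \cite{Ge} showed that it must, and M.\ Omladi\v{c} and P.\ \v{S}emrl \cite{OS} found the optimal bound $2\eps$. Below, $\pi$ is the projection to the abelianization.

\begin{thm}\label{t:stable}
Let $G$ and $H$ be Banach Carnot groups with homogeneous distances, whose commutator subgroups have dimension at most $m<\infty$. Let $s$ be the step of $H$. If $f:G\to H$ is surjective and $\eps$-isometric with $f(0)=0$, then there is an isometric homogeneous isomorphism $A:G\to H$ such that, for all $p\in G$,
\begin{align}
|\pi f(p)-\pi A(p)|&\le K\eps,\label{eq:stab1}\\
d(f(p),A(p))&\le C\big(\eps+\eps^{1/s}d(0,p)^{1-1/s}\big).\label{eq:stab2}
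\end{align}
Here $K$ depends only on $m$, and $C$ only on the two metric groups. If $G$ is finite-dimensional, one can take $K=2$.
\end{thm}

Both the constant $2$ and the exponent $1-1/s$ are sharp. As far as we know, Theorem \ref{t:stable} is new already for the first Heisenberg group, where earlier stability results concern multiplicative errors \cite{AM}; see also \cite{IV} for the higher Heisenberg groups.

The central step is to show that isometries preserve the fibers of $\pi$. We shorten a path in the abelianization and then repair its endpoint, one layer at a time, by conjugating long pieces of the path with small elements. Corrections of this kind come from the work of G.\ Leonardi and R.\ Monti \cite{LM} and of E.\ Hakavuori and Le Donne \cite{HLD} on geodesics. In infinite dimensions each correction creates errors in new directions. We deal with this by prolonging the path after each error is known, in the direction that this error requires.

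\medskip
\noindent\textbf{Structure.} Section \ref{s:prelim} fixes the setting. In Section \ref{s:proj} we show that isometries descend to the abelianization, and in Section \ref{s:main} we deduce the three theorems. Section \ref{s:ex} contains examples and a dimension-free application to the Heisenberg groups $\mathbb H^n$. Open questions are listed in Section \ref{s:final}.

\section{Preliminaries}\label{s:prelim}

Most facts in this section are familiar in finite dimensions. We give proofs that avoid compactness.

\subsection{Nilpotent Banach--Lie groups}

A simply connected nilpotent Banach--Lie group is a real Banach space $(G,\|\cdot\|)$ with a continuous nilpotent Lie bracket, equipped with the Baker--Campbell--Hausdorff product $*$. The neutral element is $0$, the $n$-th power of $p$ is $np$, and $p*q*(-p)=\Ad_pq=e^{\operatorname{ad}p}q$. We write $L_p(q)=p*q$.

Set $G^1=G$, and let $G^{k+1}$ be the closed linear span of $[G^k,G]$. These are normal subgroups, their cosets for $+$ and for $*$ agree, and $[G^i,G^j]\subset G^{i+j}$. For $k\ge2$, $Y\in G^{k-1}$, $c\in G^k$ and $y\in G$,
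\begin{equation}\label{eq:mod}
Y*y*(-Y)\equiv y+[Y,y],\qquad y*c\equiv c*y\equiv y+c \pmod{G^{k+1}}.
\end{equation}
We denote by $\pi:G\to G/G^2$ the quotient map.

\begin{lemma}\label{l:prod}
For every $R>0$ there is $C_R$ such that, if $\sum\|u_i\|\le R$ and $\sum\|v_i\|\le R$, then
\begin{align*}
\Big\|u_1*\dots*u_n-\sum u_i\Big\|&\le C_R\Big(\sum\|u_i\|\Big)^2,\\
\|u_1*\dots*u_n-v_1*\dots*v_n\|&\le C_R\sum\|u_i-v_i\|.
\end{align*}
\end{lemma}

\begin{proof}
Choose $M\ge1$ with $\|p*u-p-u\|\le M\|p\|\|u\|$ on the unit ball, and put $L=\sum\|u_i\|$. If $L\le 1/(2M)$, induction shows that the $j$-th partial product has norm at most $2\sum_{i\le j}\|u_i\|$. This gives the first inequality with constant $2M$. In general, split each $u_i$ into small equal factors and regroup. The product becomes a product of at most $4MR+1$ elements of the unit ball. It is therefore bounded in terms of $R$, which gives the first inequality for $L>1/(2M)$. For the second, replace one factor at a time and use that the polynomial map $(p,u,q)\mapsto p*u*q$ is Lipschitz on bounded sets.
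\end{proof}

For a left-invariant distance $d$ we always write $N(p)=d(0,p)$.

\subsection{Homogeneous distances}

We call $G$ a \emph{Banach homogeneous group} if $G=\bigoplus_w V_w$ for finitely many closed subspaces, indexed by real weights $w\ge1$, with $[V_a,V_b]\subset V_{a+b}$. For integer weights this is the class of V.\ Magnani and T.\ Rajala \cite{MR}. The \emph{dilations} $\delta_\lambda(\sum p_w)=\sum\lambda^wp_w$ are automorphisms, and a homomorphism is \emph{homogeneous} if it commutes with them.

A \emph{homogeneous distance} is a left-invariant distance which induces the topology of $G$ and satisfies $N(\delta_\lambda p)=\lambda N(p)$. By scaling,
\begin{equation}\label{eq:gauge}
N(p)\simeq \max_w\|p_w\|^{1/w}.
\end{equation}
In particular, on bounded sets $d$ is uniformly equivalent to the norm distance, and $d$ is complete. We call $G$ a \emph{Banach Carnot group} if $V_1$ generates a dense subalgebra. In this case $G^k=\bigoplus_{j\ge k}V_j$, and we identify $\pi(p)$ with $p_1$.

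Let $G_\hor$ be the closure of the subgroup generated by the nonzero layer of lowest weight. For Heisenberg groups, the first part of the next lemma is in \cite[Section 2.2]{BFS}.

\begin{lemma}\label{l:hom}
Let $d$ be a homogeneous distance on a Banach homogeneous group $G\ne0$.
\begin{enumerate}
\item $N(p_1)\le N(p)$ for all $p$, and $N$ restricts to a norm on $V_1$.
\item Every closed dilation-invariant subgroup is a graded subalgebra. In particular, $G_\hor$ is the closed subalgebra generated by the lowest layer.
\item If $a$ is the lowest weight, then $\tilde d(p,q)=\inf\sum d(x_{i-1},x_i)^a$, with the infimum over finite chains from $p$ to $q$, is a homogeneous distance for the weights $w/a$.
\item If $a=1$, then $G_\hor$ is the closure of the set of points that can be joined to $0$ by a Lipschitz curve.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ has no components of weight less than $w$, then
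\begin{equation}\label{eq:lowest}
\delta_{n^{-1/w}}(np)\longrightarrow p_w\quad\text{as }n\to\infty.
\end{equation}

(1) The inequality follows from \eqref{eq:lowest} and $N(np)\le nN(p)$. Applying it to $x*y$ with $x,y\in V_1$ gives the triangle inequality.

(2) Let $R$ be such a subgroup. The sets $R\cap V_w$ are invariant under real scalars. Applying \eqref{eq:lowest} to products and group commutators shows that $R'=\bigoplus(R\cap V_w)$ is a subalgebra. By repeatedly splitting off the lowest component, we write any element of $R$ or of $R'$ as a product of elements of the sets $R\cap V_w$. Hence $R=R'$.

(3) Left-invariance and homogeneity are clear. We have $\|u\|\lesssim N(u)^a$ when $N(u)\le1$. By Lemma \ref{l:prod} there is thus $t>0$ such that $\tilde d(0,p)<t$ implies $N(p)\le1$. By scaling, $t\,d^a\le\tilde d\le d^a$.

(4) Products of elements of $V_1$ are endpoints of Lipschitz curves. Conversely, cut a Lipschitz curve from $0$ to $p$ into $n$ pieces, with increments $u_i$ satisfying $N(u_i)\lesssim1/n$. Then $\|u_i\|\lesssim 1/n$ and $\|u_i-(u_i)_1\|\lesssim n^{-b}$ for some $b>1$. By Lemma \ref{l:prod}, the product of the $(u_i)_1$ tends to $p$.
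\end{proof}

\subsection{Finsler distances and admissible distances}

The \emph{Finsler distance} of the norm $\|\cdot\|$ is the left-invariant distance given by
\[
N(p)=\inf\Big\{\sum\|u_i\|:\ p=u_1*\dots*u_n\Big\};
\]
compare \cite{ADM}. By Lemma \ref{l:prod}, $d$-bounded sets are bounded in norm, and
\begin{equation}\label{eq:Finsler}
N(p)\le\|p\|\le N(p)+CN(p)^2\quad\text{if }N(p)\le1.
\end{equation}
Consequently, the Finsler distance of a closed subalgebra is determined by the restriction of $d$ to it. It is the limit, as $\tau\to0$, of the infimal $d$-length of chains in the subalgebra with steps at most $\tau$.

\begin{definition}
A left-invariant distance on a simply connected nilpotent Banach--Lie group $G$ is \emph{admissible} if it induces the topology of $G$ and
\[
|x|:=\inf\{N(p):\ \pi(p)=x\}
\]
is a norm on the vector space $G/G^2$.
\end{definition}

The norm $|\cdot|$ induces the quotient topology, so it is equivalent to the quotient norm. Finsler distances are admissible. By Lemma \ref{l:hom}(1), so are homogeneous distances on Banach Carnot groups.

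\section{Projections to the abelianization}\label{s:proj}

In this section $G$ and $H$ are simply connected nilpotent Banach--Lie groups with admissible distances. We treat two cases at once:
\begin{itemize}
\item $\eps=0$, with no restriction on the groups, in which case $m\eps$ means $0$;
\item $\eps>0$, and $G^2$ and $H^2$ have dimension at most $m<\infty$.
\end{itemize}

\begin{thm}\label{t:descent}
If $f:G\to H$ is surjective and $\eps$-isometric with $f(0)=0$, then there is a surjective linear isometry $U:G/G^2\to H/H^2$ such that
\[
|\pi f(p)-U\pi(p)|\le C_0(m+1)\eps\quad\text{for all }p\in G,
\]
where $C_0$ is an absolute constant.
\end{thm}

We will use the commutative case in the following form, which contains the Mazur--Ulam theorem.

\begin{thm}[\v{S}emrl--V\"ais\"al\"a \cite{SV}]\label{t:SV}
Let $F:X\to Y$ be an $\eps$-isometric map between real Banach spaces, $\eps\ge0$, with $F(0)=0$ and $\sup_{y\in Y}\operatorname{dist}(y,F(X))<\infty$. Then there is a surjective linear isometry $U$ with $\|F(x)-Ux\|\le2\eps$ for all $x$.
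\end{thm}

\subsection{Maps with bounded horizontal displacement}

The estimate in the next proposition does not depend on the bound in its hypothesis. This will allow us to argue by induction.

\begin{proposition}\label{p:key}
Let $\psi:G\to G$ be $\eps$-isometric, and assume that $\pi\psi-\pi$ is bounded. Then
\[
|\pi\psi(q)-\pi\psi(p)|\ge|\pi q-\pi p|-(2m+1)\eps\quad\text{for all }p,q\in G.
\]
\end{proposition}

\begin{proof}
Fix $p$ and $q$. To a pair $(r,g)\in G\times G$ we assign an \emph{error} and an \emph{excess},
\[
c(r,g)=(-\psi(r))*\psi(p)*g,\qquad e(r,g)=N(g)-|\pi r-\pi p|.
\]
If the error vanishes, then $N(g)=d(\psi(p),\psi(r))\ge d(p,r)-\eps$. Thus
\begin{equation}\label{eq:zero}
c(r,g)=0\quad\Longrightarrow\quad e(r,g)\ge-\eps.
\end{equation}

\noindent\textbf{Claim.} \emph{Let $k\ge2$, $c(r,g)\in G^k$, $Y\in G^{k-1}$, $y\in G$ and $\eta>0$. Then there is a pair $(r',g')$ with}
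\[
c(r',g')\equiv c(r,g)-[Y,y]\pmod{G^{k+1}},\qquad e(r',g')\le e(r,g)+2\eps+4\eta.
\]

\begin{proof}[Proof of Claim]
Put $S=\pi r-\pi p$. We use two large parameters, first $a$ and then $T$. Choose $u_1,u_2\in G$ with
\[
\pi u_1=TS,\qquad \pi u_2=TS+a\pi y,\qquad N(u_i)\le|\pi u_i|+\eta.
\]
Set $r_1=r*u_1$ and $r'=r_1*u_2$, and consider the increments of the image,
\[
v_1=(-\psi(r))*\psi(r_1),\qquad v_2=(-\psi(r_1))*\psi(r').
\]
Then $N(v_i)\le N(u_i)+\eps$. Since $\pi\psi-\pi$ is bounded, we can write
\[
v_2-v_1\equiv ay+\rho\pmod{G^2},\qquad\|\rho\|\le D,
\]
where $D$ is independent of $a$ and $T$. Define $Z=Y/a$, $\zeta=[Y,\rho]/a$ and
\[
g'=g*\big(Z*v_1*(-Z)\big)*\big((-Z)*v_2*Z\big)*\zeta .
\]
We have $\psi(p)*g=\psi(r)*c(r,g)$ and $\psi(r)*v_1*v_2=\psi(r')$. Hence \eqref{eq:mod} and $[G^{k-1},G^2]\subset G^{k+1}$ give
\[
c(r',g')\equiv c(r,g)-[Z,v_2-v_1]+\zeta\equiv c(r,g)-[Y,y]\pmod{G^{k+1}}.
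\]

Now fix $a$ so large that $4N(Z)+N(\zeta)\le\eta$ for every $T$. The function
\[
\varphi(T)=|TS+a\pi y|-T|S|
\]
is nonincreasing and bounded below, by the triangle inequality. Moreover,
\begin{align*}
N(g')&\le N(g)+2T|S|+\varphi(T)+2\eps+3\eta,\\
|\pi r'-\pi p|&=(2T+1)|S|+\varphi(2T+1).
\end{align*}
For large $T$ we have $\varphi(T)-\varphi(2T+1)\le\eta$, and the Claim follows.
\end{proof}

Put $\Delta=|\pi\psi(q)-\pi\psi(p)|-|\pi q-\pi p|$. We start with $r=q$ and with an almost shortest $g$ satisfying $\pi g=\pi\psi(q)-\pi\psi(p)$. Its error lies in $G^2$, and its excess is as close to $\Delta$ as we wish.

Suppose we have reached a pair with error $c\in G^k$. If $\eps>0$, then $c$ is congruent modulo $G^{k+1}$ to a sum of at most $\dim(G^k/G^{k+1})$ brackets $[Y,y]$, and we remove them one by one using the Claim. If $\eps=0$, write $c$ as a finite sum of such brackets plus a remainder $c_0\in G^k$ with $N(c_0)$ arbitrarily small. We remove the brackets and then replace $g$ by $g*(-c_0)$. In both cases the new error lies in $G^{k+1}$.

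By nilpotency we arrive at a pair with error $0$. When $\eps>0$ the Claim has been used at most $m$ times. The final excess therefore exceeds $\Delta+2m\eps$ by an arbitrarily small amount at most, and \eqref{eq:zero} yields $\Delta\ge-(2m+1)\eps$.
\end{proof}

\subsection{Preservation of fibers}

\begin{proof}[Proof of Theorem \ref{t:descent}]
Put $\kappa=(m+1)\eps$. The constants in $O(\kappa)$ are absolute. Choose a right inverse $\bar f$ of $f$. Both maps are $\eps$-isometric, and both compositions are within $\eps$ of the identity. Until the last paragraph we use only these symmetric properties. For $c\in G$ set
\[
w_c(p)=\pi f(c*p)-\pi f(p),\qquad\beta(c)=\sup_p|w_c(p)|.
\]
Note that $\beta(c*c')\le\beta(c)+\beta(c')$. We prove by downward induction on $k\ge2$ that $\beta=O(\kappa)$ on $G^k$. This is trivial when $G^k=0$. Assume it for $G^{k+1}$, and let $c\in G^k$.

\smallskip
\noindent\textbf{Step 1: $w_c$ is bounded.} We have $c*p=z*p*c$ with $z\in G^{k+1}$, so
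\begin{equation}\label{eq:beta}
\beta(c)\le N(c)+O(\kappa).
\end{equation}

\noindent\textbf{Step 2: $w_c$ is almost constant.} The maps $\psi_\pm=f\circ L_{\pm c}\circ\bar f$ of $H$ are $2\eps$-isometric, and $\pi\psi_\pm-\pi$ is bounded by Step 1. Also, $\psi_\pm(f(p))$ is within $2\eps$ of $f((\pm c)*p)$. Apply Proposition \ref{p:key} to $\psi_+$ at $f(p),f(q)$, and to $\psi_-$ at $f(c*p),f(c*q)$. We obtain
\begin{equation}\label{eq:twosided}
|\pi f(c*q)-\pi f(c*p)|=|\pi f(q)-\pi f(p)|+O(\kappa).
\end{equation}
For $y\in H/H^2$ choose $p_y$ with $|\pi f(p_y)-y|\le\eps$. By \eqref{eq:twosided}, the map
\[
F(y)=y+w_c(p_y)-w_c(p_0)
\]
is $O(\kappa)$-isometric. It lies at bounded distance from the identity, so Theorem \ref{t:SV} applies and the linear isometry it provides is the identity. Hence $|w_c(p_y)-w_c(p_0)|=O(\kappa)$. For arbitrary $p$ and $y=\pi f(p)$, \eqref{eq:twosided} gives $|w_c(p)-w_c(p_y)|=O(\kappa)$. Therefore
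\begin{equation}\label{eq:osc}
|w_c(p)-w_c(q)|\le C_1\kappa\quad\text{for all }p,q\in G.
\end{equation}
The absolute constant $C_1$ does not depend on the constant in the induction hypothesis.

\smallskip
\noindent\textbf{Step 3: $w_c$ is small.} By subadditivity, $b(c)=\lim_n\beta(nc)/n$ exists on $G^k$, and $0\le b\le N$ by \eqref{eq:beta}. Since $n(c+c')\equiv (nc)*(nc')$ modulo $G^{k+1}$, we have $b(c+c')\le b(c)+b(c')$. In particular $b$ is continuous. For $Y\in G^{k-1}$ and $y\in G$,
\[
n^2[Y,y]\equiv(nY)*(ny)*(-nY)*(-ny)\pmod{G^{k+1}}.
\]
The right side lies in $G^k$, and its distance from $0$ grows at most linearly in $n$. Thus $b([Y,y])=0$ by \eqref{eq:beta}, and by density $b=0$ on $G^k$. Finally, $w_{nc}(p)=\sum_{j=0}^{n-1}w_c((jc)*p)$, so \eqref{eq:osc} gives
\[
|w_c(p)|\le\beta(nc)/n+C_1\kappa.
\]
Letting $n\to\infty$ completes the induction.

\smallskip
Given $p,q\in G$ and any $u$ with $\pi u=\pi q-\pi p$, we have $q=c*p*u$ with $c\in G^2$. Taking the infimum over $u$, we find
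\[
|\pi f(q)-\pi f(p)|\le|\pi q-\pi p|+O(\kappa).
\]
The same estimate for $\bar f$ gives the reverse inequality. Let $\sigma$ be any section of $\pi$ with $\sigma(0)=0$. Then $\pi f\sigma$ is $O(\kappa)$-isometric, it has $O(\kappa)$-dense image, and $|\pi f-\pi f\sigma\pi|=O(\kappa)$. Theorem \ref{t:SV} concludes the proof.
\end{proof}

\section{The main results}\label{s:main}

\subsection{Carnot groups}

In a Carnot group, a chain with small steps is almost determined by its projection.

\begin{lemma}\label{l:chain}
Let $H$ be a Banach Carnot group of step $s$ with a homogeneous distance. Let $0=y_0,\dots,y_n$ and $0=z_0,\dots,z_n$ be points of $H$ such that $d(y_{i-1},y_i)$, $d(z_{i-1},z_i)$ and $|\pi y_i-\pi z_i|$ are all at most $\tau$. Then $d(y_n,z_n)\lesssim\tau n^{1-1/s}$.
\end{lemma}

\begin{proof}
After a dilation, $\tau=1/n$. Replace $z_i$ by $z_i*(\pi y_i-\pi z_i)$, which moves it by at most $1/n$. The increments $u_i$ and $v_i$ of the two chains now have the same first component, and $N(u_i),N(v_i)\le3/n$. By \eqref{eq:gauge}, $\|u_i\|,\|v_i\|\lesssim1/n$ and $\|u_i-v_i\|\lesssim1/n^2$. Lemma \ref{l:prod} gives $\|(-y_n)*z_n\|\lesssim1/n$, so $d(y_n,z_n)\lesssim n^{-1/s}$.
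\end{proof}

\begin{proposition}\label{p:Carnot}
Theorem \ref{t:main} holds for Banach Carnot groups, and Theorem \ref{t:stable} holds with $K=C_0(m+1)$.
\end{proposition}

\begin{proof}
We may assume that $f(0)=0$. Let $U$ be given by Theorem \ref{t:descent}. For $x_1,\dots,x_l\in V_1$ put
\[
p=x_1*\dots*x_l,\qquad p'=Ux_1*\dots*Ux_l,\qquad L=\sum|x_j|.
\]
The corresponding horizontal polygons $\gamma:[0,L]\to G$ and $\gamma':[0,L]\to H$ are $1$-Lipschitz, and $\pi\gamma'=U\pi\gamma$. Lemma \ref{l:chain}, applied to the points $f(\gamma(iL/n))$ and $\gamma'(iL/n)$, yields
\[
d(f(p),p')\lesssim(L/n+\eps)\,n^{1-1/s}\quad\text{for all }n\ge1.
\]
Let $n\to\infty$ if $\eps=0$, and take $n=1+\lfloor L/\eps\rfloor$ otherwise. In both cases
\begin{equation}\label{eq:polygon}
d(f(p),p')\lesssim\eps+\eps^{1/s}L^{1-1/s}.
\end{equation}
Replacing each $x_j$ by $\lambda x_j$, we see that
\[
A(p):=\lim_{\lambda\to\infty}\delta_{1/\lambda}f(\delta_\lambda p)=p'.
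\]
So $A$ is a well-defined isometric homogeneous isomorphism between the subgroups generated by the first layers. These subgroups are dense by Lemma \ref{l:hom}(2). Hence $A$ extends to an isometric homogeneous isomorphism $G\to H$ with $\pi A=U\pi$. This proves \eqref{eq:stab1}. If $\eps=0$, then $f=A$ by \eqref{eq:polygon} and continuity.

If $\dim G^2<\infty$, then $G^2$ lies in a finite-dimensional Carnot subgroup. By the Chow--Rashevskii theorem and scaling, every $c\in G^2$ is a product of horizontal elements with $L\lesssim N(c)$. Writing $p=p_1*c$, we get the same for every $p\in G$. Now \eqref{eq:stab2} follows from \eqref{eq:polygon}.
\end{proof}

\subsection{Homogeneous groups}

Let $G$ be a Banach homogeneous group with a homogeneous distance. Denote by $\mathcal S(G)$ the group of surjective isometries $k$ of $G$ with
\[
d(k(p),p)=o(N(p))\quad\text{as }N(p)\to\infty,
\]
and by $\mathcal S_0(G)$ the subgroup fixing $0$. Left translations belong to $\mathcal S(G)$. Indeed, for $\lambda=N(p)$ the point $\delta_{1/\lambda}p$ stays bounded, so
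\[
\lambda^{-1}d(g*p,p)=N\big(\Ad_{-\delta_{1/\lambda}p}\,\delta_{1/\lambda}g\big)\longrightarrow0.
\]
We show that this property characterizes them.

\begin{proposition}\label{p:sublinear}
The group $\mathcal S_0(G)$ is trivial.
\end{proposition}

\begin{proof}
\noindent\textbf{Claim 1.} \emph{Every $k\in\mathcal S_0(G)$ fixes $G_\hor$ pointwise.}

The map $k$ is also an isometry for the distance $\tilde d$ of Lemma \ref{l:hom}(3). By part (4) of that lemma, it maps the Banach Carnot group $(G_\hor,\tilde d)$ onto itself. By Proposition \ref{p:Carnot} it commutes with dilations there. For $g\in G_\hor$ we get $\lambda\, d(k(g),g)=d(k(\delta_\lambda g),\delta_\lambda g)=o(\lambda)$, which proves Claim 1.

\smallskip
Let $R$ be the set of common fixed points of $\mathcal S_0(G)$. If $k\in\mathcal S_0(G)$ and $p\in G$, then $L_{-k(p)}\circ k\circ L_p\in\mathcal S_0(G)$. Hence
\begin{equation}\label{eq:equiv}
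k(p*g)=k(p)*g\quad\text{for all }p\in G,\ g\in R.
\end{equation}
It follows that $R$ is a closed subgroup. Dilations normalize $\mathcal S_0(G)$, so $R$ is a graded subalgebra by Lemma \ref{l:hom}(2). Suppose that $R\ne G$. By nilpotency, the closed graded subalgebra $M=\{q:[q,R]\subset R\}$ strictly contains $R$.

\smallskip
\noindent\textbf{Claim 2.} \emph{$q\in M$ if and only if $\sup_{g\in R}d(q*g,R)<\infty$.}

We have $q*g=(\Ad_qg)*q$, which proves necessity. Conversely, suppose that the supremum is finite, and let $y=\Ad_qg$ with $g\in R$. Then $ty=g_t*b_t$ for $t>0$, where $g_t\in R$ and $b_t$ is bounded. Suppose that $y\notin R$. Let $w$ be the least weight with $y_w\notin R$, and put $y'=\sum_{a<w}y_a\in R$. The element $(-ty')*(ty)$ has no components of weight less than $w$. Therefore
\[
(-ty')*(ty)*(-b_t)=(-ty')*g_t\in R
\]
has $w$-component $ty_w-(b_t)_w$. This component lies in $R$. Dividing by $t$ and letting $t\to\infty$ gives $y_w\in R$, a contradiction. So $\Ad_q$ preserves $R$, and so does its logarithm $\operatorname{ad}q$. This proves Claim 2.

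\smallskip
Let $k\in\mathcal S_0(G)$. By Claim 2 and \eqref{eq:equiv}, $k$ maps $M$ onto itself. The quotient $Q=M/R$ is a nonzero Banach homogeneous group, and the quotient distance on it is homogeneous. By \eqref{eq:equiv}, $k$ induces a surjective isometry of $Q$. Choosing almost shortest representatives of the cosets shows that this isometry belongs to $\mathcal S_0(Q)$. By Claim 1 it fixes $Q_\hor\neq0$.

Take $p\in M\setminus R$ whose class lies in $Q_\hor$. Then $k(p)=\xi*p$ with $\xi\in R$. By \eqref{eq:equiv}, $k$ agrees with $L_\xi$ on the invariant coset $p*R=R*p$. Hence $k^n(p)=(n\xi)*p$. Since $N(k^n(p))=N(p)$ for all $n$, we must have $\xi=0$. As $k$ was arbitrary, $p\in R$. This contradiction shows that $R=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume that $f(0)=0$. For $g\in G$, the map $L_{-f(g)}\circ f\circ L_g\circ f^{-1}$ belongs to $\mathcal S_0(H)$, so it is the identity. This says that $f(g*p)=f(g)*f(p)$ for all $p$. A continuous homomorphism is linear, because roots are unique and $p+q=\lim n\big((p/n)*(q/n)\big)$. For $p\in V_w$ we then have $N(tf(p))=t^{1/w}N(p)$ for all $t>0$. By \eqref{eq:gauge}, $f(p)$ has weight $w$. Thus $f$ commutes with dilations.
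\end{proof}

\subsection{Finsler distances}

\begin{proof}[Proof of Theorem \ref{t:Finsler}]
Assume that $f(0)=0$. As before, it suffices to show that $k=L_{-f(g)}\circ f\circ L_g\circ f^{-1}$ is the identity of $H$. Write $k(p)=p*\zeta(p)$. Theorem \ref{t:descent} gives $\pi k=\pi$, so $\zeta$ takes values in $H^2$. Suppose that it takes values in $H^j$ for some $j\ge2$, and let $\bar\zeta$ be its projection to the Banach space $H^j/H^{j+1}$. By induction, it is enough to prove that $\bar\zeta=0$. From \eqref{eq:mod},
\begin{equation}\label{eq:zeta}
(-k(p))*k(p*u)\equiv u+\zeta(p*u)-\zeta(p)\pmod{H^{j+1}}.
\end{equation}
For small $u$, the left side has norm at most $2\|u\|$ by \eqref{eq:Finsler}. Subdividing, we see that $\bar\zeta$ is $3$-Lipschitz with respect to $d$.

Fix $p$. The map $u\mapsto(-k(p))*k(p*u)$ sends $H^j$ onto itself and preserves $d$. It therefore preserves the Finsler distance of $H^j$. By Theorem \ref{t:descent}, its projection to the abelianization of $H^j$ is linear and continuous. Since $[H^j,H^j]\subset H^{j+1}$, it follows from \eqref{eq:zeta} that
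\[
\Lambda(u)=\bar\zeta(p*u)-\bar\zeta(p)
\]
is linear and continuous on $H^j$. Let $u$ be an iterated bracket of $j$ elements of $H$. It lies in the commutator subgroup of the finite-dimensional nilpotent Lie group that they generate, so $N(nu)=O(\sqrt n)$. As $n\|\Lambda(u)\|\le3N(nu)$, we get $\Lambda(u)=0$. Such brackets span a dense subspace of $H^j$, so $\bar\zeta$ is constant on cosets of $H^j$.

Consequently $k^n(p)\equiv p+n\zeta(p)$ modulo $H^{j+1}$. The orbit of $p$ under $k$ is bounded, so $\bar\zeta(p)=0$.
\end{proof}

\subsection{The optimal constant}

To obtain $K=2$ we measure distances from a remote point at which the distance is differentiable. For normed spaces this idea is due to T.\ Figiel \cite{Fi} and is used in \cite{OS}. The link between Pansu derivatives and horofunctions appears in \cite{FNG}. Here we need the image of the remote point to be a good point as well, and a volume count provides this.

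\begin{proof}[End of the proof of Theorem \ref{t:stable}]
Let $G$ be finite-dimensional and put $\psi=A^{-1}\circ f$. This map is $\eps$-isometric, it fixes $0$, and $d(\psi(x),x)=o(N(x))$ by \eqref{eq:stab2}. Fix $p\in G$ and $\eta>0$, and let $v=\pi\psi(p)-\pi p\in V_1$. We must show that $|v|\le2\eps$. Normalize the Haar measure $\mu$ so that open balls of radius $t$ have measure $t^\nu$, where $\nu$ is the homogeneous dimension.

By Pansu's theorem \cite{Pa}, real Lipschitz functions on a Carnot group are differentiable almost everywhere. We apply it to $d$ on $G\times G$. By left-invariance and Fubini's theorem, $d$ is differentiable at $(0,r)$ for almost every $r$. That is, there are linear forms $\ell_r,\ell'_r$ on $V_1$ with
\[
d(g,r*b)=N(r)+\ell_r(\pi g)+\ell_r'(\pi b)+o(N(g)+N(b)).
\]
After rescaling, for $g\in\{p,\psi(p)\}$ we find that
\begin{equation}\label{eq:horo}
\sup_{N(b)\le1}\big|d(g,\delta_nr*b)-d(0,\delta_nr*b)-\ell_r(\pi g)\big|\longrightarrow0\quad\text{as }n\to\infty.
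\end{equation}

The set of $r$ with $\ell_r(v)>|v|-\eta$ has positive measure. Indeed, for almost every $r$ the Lipschitz function $t\mapsto d(tv,r)$ has derivative $\ell_{(-tv)*r}(v)$ for almost every $t$. If the set were null, we would have $d(v,r)-d(0,r)\le|v|-\eta$ for almost all $r$, hence for all $r$. This fails for $r=-v$.

By the theorems of Lusin and Egorov, this set contains a compact set $E$ of positive measure on which $r\mapsto\ell_r$ is continuous and \eqref{eq:horo} is uniform. Put $\theta=\frac12(\eps+2)^{-\nu}$. Around a density point of $E$ choose a ball $B$ with
\[
\mu(E\cap B)\ge\tfrac12\mu(B),\qquad\mu(2B\setminus E)<\theta\mu(B).
\]
A maximal $(\eps+2)$-separated subset of $\delta_n(E\cap B)$ has at least $\theta n^\nu\mu(B)$ points. The open unit balls around their images under $\psi$ are disjoint, and for large $n$ they lie in $\delta_n(2B)$. So one of them meets $\delta_nE$. We obtain $r_n,r_n'\in E$ such that $x_n=\delta_nr_n$ satisfies $d(\psi(x_n),\delta_nr_n')\le1$. In particular $d(r_n,r_n')\to0$. Since $\psi$ is $\eps$-isometric,
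\[
\big[d(\psi(p),\psi(x_n))-d(0,\psi(x_n))\big]-\big[d(p,x_n)-d(0,x_n)\big]\le2\eps.
\]
By \eqref{eq:horo} and the continuity of $\ell$ on $E$, the left side equals $\ell_{r_n}(v)+o(1)$. Hence $|v|-\eta\le2\eps$, and $\eta$ was arbitrary.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Groups}

Theorem \ref{t:main} applies, with any homogeneous distance, to the Heisenberg group $X\oplus\mathbb R$ of a bounded alternating form on a Banach space $X$. It applies to the group of continuous maps from a compact space to a finite-dimensional homogeneous group. It also applies to the truncated tensor algebra $\bigoplus_{j=1}^sX^{\widehat\otimes j}$ and to the closed Lie subalgebra generated by $X$, in which rough paths take their values.

The infinite-dimensional statement also has a consequence for finite-dimensional groups that is uniform in the dimension and in the distance.

\begin{cor}
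For every $\eta>0$ there is $\eps>0$ with the following property. Let $G$ and $H$ be Heisenberg groups $\mathbb H^n$ of any dimensions, with any homogeneous distances. Let $f:G\to H$ be surjective, with $f(0)=0$ and
\[
|d(f(p),f(q))-d(p,q)|\le\eps(1+d(p,q))\quad\text{for all }p,q.
\]
Then $d(f(p*q),f(p)*f(q))\le\eta$ whenever $N(p),N(q)\le1$.
\end{cor}

\begin{proof}
Equip each group with the norm $\|p\|=\max\{N(p_1),N(p_2)^2\}$. By Lemma \ref{l:hom}(1), the comparison \eqref{eq:gauge} holds with constant $2$. Since $[p_1,q_1]$ is the group commutator of $p_1$ and $q_1$, we also have $\|[p,q]\|\le16\|p\|\|q\|$.

Suppose that there are counterexamples $f_i:G_i\to H_i$ with $\eps_i\to0$. Because the bounds above are uniform, the Banach space ultraproducts of the $G_i$ and of the $H_i$ are Banach homogeneous groups, and the limit distances are homogeneous. The maps $f_i$ induce an isometry between them. It is surjective, because preimages of a bounded sequence form a bounded sequence. By Theorem \ref{t:main} it is a homomorphism, which contradicts the choice of the $f_i$.
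\end{proof}

\subsection{Sharpness}

Surjectivity cannot be omitted from the theorems, as the nonlinear embeddings in \cite[Section 5.2]{BFS} show. Nilpotency cannot be replaced by solvability in Theorem \ref{t:Finsler}, since the universal cover of the group of rigid motions of the plane is isometric to $\mathbb R^3$; see \cite[Section 4]{KLD}. The constant $2$ in Theorem \ref{t:stable} is optimal already for abelian groups \cite{OS}. The next two examples concern \eqref{eq:stab2}.

\begin{ex}
Let $G$ be any finite-dimensional Carnot group of step $s\ge2$. The vectors $\Ad_{-p}x$, with $p\in G$ and $x\in V_1$, span an ideal containing $V_1$, hence all of $G$. So we can choose $p$ and $x$, with $|x|=1/2$, such that $(\Ad_{-p}x)_s\ne0$. The map $f=\Ad_{\eps x}$ is $\eps$-isometric, and the only possible choice of $A$ is the identity. The top component of $(-\delta_\lambda p)*f(\delta_\lambda p)$ is a polynomial in $\lambda$ with leading term $\eps\lambda^{s-1}(\Ad_{-p}x)_s$. Thus $d(f(\delta_\lambda p),\delta_\lambda p)\gtrsim\eps^{1/s}\lambda^{1-1/s}$ for large $\lambda$.
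\end{ex}

\begin{ex}
On $\mathbb H^1$ take the Kor\'anyi norm $N(z,t)=(|z|^4+t^2)^{1/4}$, where $z=(x,y)$. Since $|\partial_tN|\le1/(2|z|)$, the bijection
\[
f(x,y,t)=(x,y,t+\eps|x|)
\]
is $\eps$-isometric. An affine isometry at bounded distance from $f$ would have to be a left translation, and then $|x|$ would be at bounded distance from an affine function. So, in contrast with normed spaces, a surjective $\eps$-isometric map need not lie at bounded distance from any isometry.
\end{ex}

\section{Final comments}\label{s:final}

For $\eps>0$, each use of the Claim in Proposition \ref{p:key} costs $2\eps$. This is why we need finite-dimensional commutator subgroups in that case. We do not know whether Theorem \ref{t:descent} holds with the bound $2\eps$ for all Banach Carnot groups.

Our arguments use arbitrarily long paths. They therefore do not show that isometries between connected open subsets are affine, which is known for finite-dimensional sub-Finsler Carnot groups \cite{LDO}. They also need the multiplicative constant of the map to be exactly $1$, and so do not settle the quasi-isometric classification of nilpotent groups discussed in \cite{KLD}.

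\end{document}
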